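\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\kn}{$K3^{[n]}$-type}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
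\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Derived Induced Groups]{Derived Induced Groups on Manifolds of $K3^{[n]}$-Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J50; secondary: 14J42, 14F08, 14J28}
\keywords{irreducible symplectic manifolds, birational transformations, autoequivalences, moduli spaces of stable objects}

\begin{abstract}
Mongardi and Wandel gave a numerical condition under which a group of automorphisms of a manifold of \kn{} comes from a $K3$ surface. We show that no condition on the group is needed if autoequivalences and anti-autoequivalences are allowed: the whole birational group of a moduli space of stable objects lifts, as a group, to the derived category. We then prove that every finite group of birational transformations of any manifold of \kn{} arises in this way after an arbitrarily small deformation, with exactly two kinds of exceptions. Those of the first kind come from two twisted $K3$ surfaces. Those of the second kind are the groups of order divisible by $23$. For infinite groups we find the optimal bounds on the order of the action on the symplectic form.
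\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the question of which symmetries of a manifold $X$ of \kn{} come from a $K3$ surface. The lattice $H^2(X,\Z)$ sits inside a Mukai lattice $\Lambda_X$, whose algebraic part we call $N_X$. Mongardi and Wandel \cite{MW} considered groups $G\subset\Aut(X)$ which act trivially on the discriminant group of $H^2(X,\Z)$ and fix a hyperbolic plane $U\subset N_X$ pointwise. Their main theorem says that $X$ is then a moduli space of stable objects on a $K3$ surface $S$, and that $G$ is induced by automorphisms of $S$. Camere, G.~Kapustka, M.~Kapustka and Mongardi \cite[Thm.\ 3.4]{CKKM} gave a version for finite groups and twisted surfaces. These criteria realise most families of non-symplectic automorphisms of prime order for $n=2$, and of odd prime order for $n=3,4$ \cite{CC}; see \cite{BC} for the classification in odd prime order for all $n$.

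Further symmetries come from the derived category. Huybrechts \cite{Huy16} lifted finite symplectic groups to groups of autoequivalences, see also Beckmann and Oberdieck \cite[Prop.\ 1.4]{BO}. Building on Bayer and Macr\`i \cite{BM14b}, Li, Yu and Zhang \cite{LYZ} lifted a single birational self-map of a moduli space to an autoequivalence or an anti-autoequivalence, see also Yoshioka \cite{Yos26}. Our first result lifts all birational maps at once, compatibly with composition.

\begin{thm*}
Let $X$ be a manifold of \kn{} such that $N_X$ contains $U$ (respectively, a non-zero isotropic vector). Then $X$ is a moduli space of stable objects on a $K3$ surface (respectively, a twisted $K3$ surface) in such a way that there is an injective homomorphism $f\mapsto\Phi_f$ from $\Bir(X)$ to the group of derived autoequivalences and anti-autoequivalences of the surface, with $\Phi_f$ inducing $f$.
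\end{thm*}

The precise statement is Theorem \ref{thm:lift}. The hypothesis only says that $X$ is a moduli space, so it cannot be weakened. For a finite subgroup satisfying the condition of Mongardi and Wandel, the functors $\Phi_f$ can be taken to be automorphisms of the surface (Proposition \ref{prop:MW}). Thus their theorem for finite groups is a special case, and it holds for birational actions too.

We call a group \emph{derived induced} if it lifts as in the theorem. A general member of a family of pairs $(X,G)$ need not be a moduli space, so the natural question is whether the family has a derived induced member. For the trivial group this follows from the density of Hilbert schemes \cite{MM17}. We answer the question for all finite groups and all $n$. Let $m$ be the order of the image of $G$ in $GL(H^{2,0}(X))$.

\begin{thm*}
Let $X$ be any manifold of \kn{} and let $G\subset\Bir(X)$ be any finite group. Exactly one of the following holds.
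\begin{enumerate}
\item The pair $(X,G)$ has arbitrarily small deformations which are derived induced from an untwisted $K3$ surface.
\item We have $m\in\{32,48\}$ and $N_X\cong U(2)^{2}\oplus D_4(-1)$. In this case $G$ is derived induced from a twisted $K3$ surface which depends only on $m$.
\item The order of $G$ is divisible by $23$. In this case no deformation of $(X,G)$ is derived induced, even from a twisted $K3$ surface.
\end{enumerate}
\end{thm*}

This is Theorem \ref{thm:finite}. Both exceptions occur for automorphisms of fourfolds. Case (2) is realised by the Fano varieties of lines on two cubic fourfolds, and case (3) by the automorphism found in \cite{BCMS}, for which we do not obtain a geometric construction. For infinite groups the range of admissible $m$ is smaller. We write $\varphi$ for Euler's function.

\begin{thm*}
Let $G\subset\Bir(X)$ be an arbitrary subgroup. Then $(X,G)$ has arbitrarily small deformations which are derived induced from a $K3$ surface if $\varphi(m)\le10$, and from a twisted $K3$ surface if $\varphi(m)\le18$. Both bounds are optimal.
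\end{thm*}

We refer to Theorem \ref{thm:any} and Proposition \ref{prop:sharp}.

The paper is organised in four sections. Section \ref{sec:prel} collects what we need on lattices, the Torelli theorem and stability conditions. In Section \ref{sec:periods} we decide when a pair $(X,G)$ deforms to one whose underlying manifold is a moduli space. In Section \ref{sec:induced} we lift the birational group. The idea of normalising lifts by means of Bridgeland's covering map is due to Huybrechts \cite{Huy16}, who uses a fixed stability condition. We use instead a copy of the whole movable cone in the space of stability conditions, and show that only a subset of codimension at least two is destabilised along it. Section \ref{sec:exceptions} contains the exceptional examples.

Throughout, $n\ge2$, and all manifolds of \kn{} and all $K3$ surfaces are complex and projective. Functors are considered up to isomorphism.

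\section{Preliminaries}\label{sec:prel}

\subsection{Lattices}\label{ssec:lattices}
For an even lattice $L$ we write $A_L=L^\vee/L$, and $l(A_L)$ for its minimal number of generators. The lattice $L(k)$ is $L$ with its form multiplied by $k$, and $D_4$ is positive definite. A \emph{root} is a vector of square $-2$. If $T$ and $N$ are orthogonal complements of each other in an even unimodular lattice, there is a natural anti-isometry $A_T\cong A_N$. Isometries of $T$ and $N$ glue if and only if they agree on this group. We use the following results of Nikulin \cite[Cor.\ 1.13.5, Thm.\ 3.6.2, Thm.\ 3.6.3]{Nik79}.

\begin{thm}\label{thm:nik}
Let $L$ be an even indefinite lattice.
\begin{enumerate}
\item If $l(A_L)\le\rk L-3$, then $L$ contains $U$.
\item Suppose that $2A_L=0$. Then $L$ is determined by its signature, by $l(A_L)$, and by whether all squares in $L^\vee$ are integers. The map $O(L)\to O(A_L)$ is surjective.
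\end{enumerate}
\end{thm}

Let $m\ge3$, let $P_m$ be the $m$-th cyclotomic polynomial, and let $K=\Q(\zeta_m)\subset\C$, with ring of integers $\cO$ and maximal real subfield $F$. Suppose that a lattice $T$ has an isometry with characteristic polynomial $P_m$. Then $T$ and $T^\vee$ are invertible $\cO$-modules, so $A_T\cong\cO/I$ for an ideal $I$. If $\varphi(m)\le20$, then $K$ and $F$ have class number one \cite[Thm.\ 11.1, Thm.\ 4.10]{Was97}. In this case $T$ is of the form
\[T_a:=\bigl(\cO,\ (x,y)\mapsto\Tr_{K/\Q}(ax\bar y)\bigr),\qquad a\in F^*,\]
and $I$ is $a$ times the different of $K$. Each real place of $F$ contributes to $T_a\otimes\R$ a definite plane, whose sign is that of $a$.

\subsection{The Mukai lattice and the Torelli theorem}
Let $X$ be a manifold of \kn. Markman \cite[\S9]{Mar11} constructed a primitive embedding $H^2(X,\Z)\subset\Lambda_X$ into an even unimodular lattice of signature $(4,20)$, canonical up to isometry. The orthogonal complement is generated by a vector $v$ with $v^2=2n-2$, which we declare to be of type $(1,1)$. Let $N_X$ be the lattice of integral $(1,1)$-classes in $\Lambda_X$, and let $T_X=N_X^\perp$ be the transcendental lattice. Both have two positive directions.

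We write $\Amp(X)\subset\Mov(X)\subset\NS(X)_\R$ for the ample cone and the \emph{interior} of the movable cone. They are convex and consist of classes of positive square. Put
\begin{align*}
\Delta&=\{a\in\Lambda_X\mid a^2=-2,\ (a,v)=0\}\cup\{a\in\Lambda_X\mid a^2=0,\ (a,v)\in\{1,2\}\},\\
\Delta'&=\{a\in\Lambda_X\setminus\{0\}\mid a^2\ge-2,\ 0\le(a,v)\le v^2/2\}.
\end{align*}

\begin{thm}[{\cite[\S6, \S9]{Mar11}, \cite[\S12]{BM14b}, \cite{BHT15}, \cite{Mon15}}]\label{thm:cones}
The cone $\Mov(X)$ is a connected component of the complement, in the positive cone of $\NS(X)_\R$, of the hyperplanes $a^\perp$ with $a\in\Delta\cap N_X$. The same holds for $\Amp(X)$ with $\Delta'$ in place of $\Delta$.
\end{thm}

\begin{thm}[Markman, Verbitsky; {\cite[Thms.\ 1.3, 1.6, 6.18, 9.8]{Mar11}}]\label{thm:torelli}
Let $X,Y$ be manifolds of \kn. Let $g\colon H^2(X,\Z)\to H^2(Y,\Z)$ be a Hodge isometry which respects the positive cones and extends to an isometry $\Lambda_X\to\Lambda_Y$. Then $g=w\circ f_*$, where $f\colon X\dashrightarrow Y$ is birational and $w$ is a product of reflections in algebraic classes. If $g$ maps an ample class into $\Mov(Y)$, then $g=f_*$ for a birational map $f$. If it maps an ample class to an ample class, then $f$ is an isomorphism.
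\end{thm}

The representation $f\mapsto f_*$ of $\Bir(X)$ on $H^2(X,\Z)$ is faithful. Indeed, an element of the kernel fixes an ample class, so it is biregular, and for automorphisms the statement is recalled in \cite[\S1.2]{MW}. By \cite[\S9]{Mar11}, $f_*$ acts on the discriminant group by a sign $\epsilon(f)$; for $n=2$ we set $\epsilon(f)=1$. We obtain a representation
\begin{equation}\label{eq:rho}
\rho\colon\Bir(X)\to O(\Lambda_X),\qquad\rho(f)v=v,\qquad\rho(f)|_{v^\perp}=\epsilon(f)f_*.
\end{equation}

\subsection{Stable objects on twisted $K3$ surfaces}\label{ssec:stable}
A twisted $K3$ surface $(S,\alpha)$ is a $K3$ surface with a Brauer class, possibly trivial. We fix a rational $B$-field lift $B$ and a cocycle for it. We write $\wH(S,\alpha)$ for the twisted Mukai lattice of \cite{HS05}, and $N$ for its algebraic part.

\begin{lem}[{\cite[Lem.\ 2.6 and its proof]{Huy17}}]\label{lem:twisted}
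Let $w\in N_X$ be primitive and isotropic. Then there are a twisted $K3$ surface $(S,\alpha)$ and a Hodge isometry $\Lambda_X\cong\wH(S,\alpha)$ sending $w$ to $(0,0,1)$. The order of $\alpha$ is the positive generator of $(w,N_X)$. In particular, we can take $\alpha=1$ if $N_X$ contains $U$.
\end{lem}

The vectors $\Omega\in N_\C$ whose real and imaginary parts span a positive plane form two connected components, exchanged by conjugation. Let $\cP^+$ be the one containing $e^{B+i\omega}$ for $\omega$ ample. Let $\cP_0^+\subset\cP^+$ be the complement of the locally finite union of the hyperplanes orthogonal to the roots of $N$. We write central charges as $Z=(\Omega,-)$. Sending a stability condition to $\Omega$ gives a covering map
\[\pi\colon\Stab^\dagger(S,\alpha)\to\cP_0^+\]
from the distinguished component of the space of stability conditions, see \cite[Thm.\ 1.1]{Bri08} and \cite[Prop.\ 3.10]{HMS08}. This component contains the stability conditions $\tau_{\beta,\omega}$ with $\Omega=e^{\beta+i\omega}$, where $\beta\in B+\NS(S)_\R$ and $\omega$ is ample with $\omega^2>2$.

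Let $v\in N$ be primitive with $v^2=2n-2$. We call $\tau\in\Stab^\dagger(S,\alpha)$ \emph{generic} if every $\tau$-semistable object of class $v$ is stable. Walls are locally finite, so for any $\tau_0$ and all generic $\tau$ close to $\tau_0$, objects of class $v$ satisfy
\begin{equation}\label{eq:near}
\tau_0\text{-stable}\ \Longrightarrow\ \tau\text{-stable}\ \Longrightarrow\ \tau_0\text{-semistable}.
\end{equation}
Stability is an open condition in families. For these facts and the next theorem see \cite{BM14a} and \cite[\S2, \S10]{BM14b}; for the comparison with Markman's embedding see also \cite[Prop.\ 4.1]{Huy17}.

\begin{thm}\label{thm:moduli}
Let $\tau$ be generic and $\Omega=\pi(\tau)$. The moduli space $M=M_\tau(v)$ of $\tau$-stable objects of class $v$ and fixed phase is a manifold of \kn. The Mukai map $\theta_\tau\colon v^\perp\to H^2(M,\Z)$ is a Hodge isometry which extends to $\wH(S,\alpha)\cong\Lambda_M$. The class $\theta_\tau\bigl(\mathrm{Im}(-\Omega/(\Omega,v))\bigr)$ is ample.
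\end{thm}

In particular $N_M$ contains a non-zero isotropic vector, and it contains $U$ if $\alpha=1$.

\subsection{Equivalences and anti-equivalences}
An equivalence or anti-equivalence $\Phi$ induces a Hodge isometry $\Phi^H$ of Mukai lattices, compatible with Mukai vectors. For the derived dual $D\colon D^b(S,\alpha)^{\mathrm{op}}\to D^b(S,\alpha^{-1})$ it is $(r,c,s)\mapsto(r,-c,s)$. An anti-equivalence transports stability conditions by the following rule: $\Phi(E)$ is $\Phi\tau$-semistable of phase $-\phi$ if and only if $E$ is $\tau$-semistable of phase $\phi$, and
\[\pi(\Phi\tau)=\Phi^H\bigl(\overline{\pi(\tau)}\bigr).\]
The functor $D$ respects the distinguished components \cite[Prop.\ 2.11]{BM14b}. Let $\Aut^\pm(S,\alpha)$ be the group of autoequivalences and anti-autoequivalences of $D^b(S,\alpha)$ which preserve $\Stab^\dagger(S,\alpha)$. We put $\epsilon(\Phi)=1$ for the former and $\epsilon(\Phi)=-1$ for the latter.

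\begin{lem}\label{lem:dertorelli}
Every Hodge isometry $g$ of $\wH(S,\alpha)$ equals $\Phi^H$ for some $\Phi\in\Aut^\pm(S,\alpha)$, with $\epsilon(\Phi)=1$ if $g$ preserves $\cP^+$ and $\epsilon(\Phi)=-1$ otherwise.
\end{lem}
\begin{proof}
By \cite[Thm.\ 2.12]{BM14b}, a Hodge isometry between twisted Mukai lattices which respects $\cP^+$ lifts to an equivalence respecting the distinguished components. Apply this to $g$ or to $g\circ(D^H)^{-1}$.
\end{proof}

\begin{lem}\label{lem:deck}
If $\tau,\tau'\in\Stab^\dagger(S,\alpha)$ satisfy $\pi(\tau)=\pi(\tau')$, there is a unique autoequivalence $\Phi$ with $\Phi^H=\mathrm{id}$ and $\Phi\tau'=\tau$.
\end{lem}
\begin{proof}
For $\alpha=1$ this is part of \cite[Thm.\ 1.1]{Bri08}. We give the argument for general $\alpha$. Cohomologically trivial autoequivalences commute with lifting of paths. So we may assume that $\tau=\tau_{\beta,\omega}$, and that $\tau'$ is generic for $w=(0,0,1)$. By \cite[\S7]{BM14a}, the $\tau'$-stable objects of class $w$ and phase $1$ form a $K3$ surface $S'$, and an equivalence $\Psi\colon D^b(S,\alpha)\to D^b(S',\alpha')$ takes them to the skyscraper sheaves. It induces a Hodge isometry $\psi\colon H^2(S,\Z)=w^\perp/w\to H^2(S',\Z)$, and the central charge of $\Psi\tau'$ has the form $e^{\beta'+i\psi(\omega)}$.

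If all skyscraper sheaves are stable of phase $1$ for a stability condition with such a central charge, then $\psi(\omega)$ is ample and the stability condition is determined by its central charge (\cite[\S10]{Bri08}, \cite[\S3.1]{HMS08}). By the Torelli theorem we may therefore assume that $S'=S$ and $\psi=\mathrm{id}$. Then $\Psi^H=e^c$ with $c\in H^2(S,\Z)$, and $B'-B-c\in\NS(S)_\Q$, where $B'$ is the $B$-field of $\alpha'$. Hence $e^c$ is induced by tensoring with an $\alpha'\alpha^{-1}$-twisted line bundle $L$. The functor $\Phi=L^{-1}\otimes\Psi$ has the required properties.

An autoequivalence which fixes $w$ and $\tau_{\beta,\omega}$ permutes the skyscraper sheaves. It is therefore an automorphism of $S$ followed by a twist by a line bundle \cite[Cor.\ 5.3]{CS07}. If it acts trivially on cohomology, both are trivial. This proves uniqueness.
\end{proof}

Suppose that $\Phi\in\Aut^\pm(S,\alpha)$ fixes $v$ and that $\tau$ is generic. Then $E\mapsto\Phi(E)$ is an isomorphism $M_\tau(v)\to M_{\Phi\tau}(v)$, and its action on $H^2$ is given by
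\begin{equation}\label{eq:theta}
\theta_\tau(x)\longmapsto\epsilon(\Phi)\,\theta_{\Phi\tau}(\Phi^Hx).
\end{equation}
Indeed, up to a universal sign, $\theta_\tau(x)$ is the pairing of $x$ with the K\"unneth component in $\wH(S,\alpha)\otimes H^2(M,\Q)$ of the normalised Mukai vector of a quasi-universal family. The functor acts on the first factor by $\Phi^H$, and dualising the family also changes the sign of the second factor.

\section{Periods of Equivariant Deformations}\label{sec:periods}

Let $X$ be a manifold of \kn{} and $G\subset\Bir(X)$. In this section we determine when $N_X$ acquires a hyperbolic plane, or an isotropic vector, under a deformation which keeps $G$.

\begin{defn}
A \emph{deformation} of $(X,G)$ is a fibre of a smooth proper family of manifolds of \kn{} over a simply connected base, such that $X$ is a fibre and the parallel transport of $G\subset O(H^2(X,\Z))$ to every fibre is induced by birational self-maps. We also allow this operation to be repeated.
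\end{defn}

As $X$ is projective, the Hodge isometries of $T_X$ form a finite cyclic group which acts faithfully on $H^{2,0}(X)$. Let $\chi$ be the character of $G$ on $H^{2,0}(X)$. We call its order $m$ the \emph{index} of $(X,G)$. The action of $G$ makes $T_X\otimes\Q$ a vector space over $K=\Q(\zeta_m)$, so $\varphi(m)\le22$.

The next lemma does not require $G$ to be finite. For related results on birational groups in families see \cite{DORV}.

\begin{lem}\label{lem:deform}
The pair $(X,G)$ has arbitrarily small deformations $(X_t,G)$ with $\rk T_{X_t}=\max\{2,\varphi(m)\}$, on which the elements of $G\cap\Aut(X)$ remain biregular.
\end{lem}
\begin{proof}
Let $T_\chi\subset T_X\otimes\C$ be the $\chi$-eigenspace. Consider the local deformations $X_t$ of $X$ whose period $\sigma_t$ lies in $T_\chi$. We identify $\Lambda_{X_t}$ with $\Lambda_X$. Then $N_X\subset N_{X_t}$, the group $G$ acts by Hodge isometries, and a fixed ample class $h$ of $X$ is ample on $X_t$ for small $t$.

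Let $a\in\Delta\cup\Delta'$ be algebraic on $X_t$ and orthogonal to a class of positive square in $\NS(X)_\R$. Write $a=a_1+a_2$ with $a_1\in N_X^\vee$ and $a_2\in T_X^\vee$. Since $N_X$ has two positive directions, $a_1^2\le(a,v)^2/v^2\le v^2$. Hence
\[a_2^2\ge-2-v^2\qquad\text{and}\qquad(a_2,\sigma_t)=0.\]
The orthogonal complement of $\sigma_t$ in $T_X\otimes\R$ is negative definite. So only finitely many $a_2\in T_X^\vee$ satisfy these conditions for some $t$ in a compact neighbourhood of $0$. No non-zero element of $T_X^\vee$ is orthogonal to $\sigma_0$. After shrinking the neighbourhood we thus have $a_2=0$, that is, $a\in N_X$.

By Theorem \ref{thm:cones} it follows that $\Mov(X)\subset\Mov(X_t)$ and $\Amp(X)\subset\Amp(X_t)$. For $f\in G$ we have $f_*h\in\Mov(X)$, and $f_*h\in\Amp(X)$ if $f$ is biregular. By Theorem \ref{thm:torelli}, $f_*$ is induced by a birational self-map of $X_t$, which is biregular if $f$ is.

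It remains to choose $t$. If $m\le2$, then $T_\chi=T_X\otimes\C$, and we take $\sigma_t$ whose real and imaginary parts span a rational plane. If $m\ge3$, then $T_\chi$ is isotropic and the projection $T_X\otimes\R\to T_\chi$ is surjective. So the projections of vectors $x\in T_X\otimes\Q$ are dense in $T_\chi$. If $\sigma_t$ is such a projection, then $T_{X_t}\otimes\Q=Kx$.
\end{proof}

\begin{lem}\label{lem:rigid}
If $\varphi(m)\ge12$, then $\rk T_X=\varphi(m)$, and $N_{X'}\cong N_X$ for every deformation $(X',G)$.
\end{lem}
\begin{proof}
All Galois conjugates of $\chi$ have the same multiplicity in $H^2(X,\C)$, and $2\varphi(m)>23$. So this multiplicity is one, which gives the rank. The character of $G$ on $H^{2,0}$ is constant in a family, hence so is the period.
\end{proof}

In this rigid case we have to study $N_X$ itself. Bounding a discriminant group by comparing the polynomials of an isometry on two complementary lattices is a familiar method for $K3$ surfaces, see for instance \cite{Bra}. We put
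\[N_0:=U(2)^2\oplus D_4(-1).\]
This lattice does not contain $U$. Otherwise the complement would be $L(2)$ with $L$ unimodular of signature $(1,5)$, and $L$ would be even because all squares in $N_0^\vee$ are integers.

\begin{prop}\label{prop:rigid}
Let $G$ be finite and let $d:=\varphi(m)\ge12$. Exactly one of the following holds.
\begin{enumerate}
\item The lattice $N_X$ contains $U$.
\item We have $m\in\{32,48\}$ and $N_X\cong N_0$.
\item We have $m\in\{23,46\}$, and $N_X$ is positive definite of rank $2$ and determinant $23$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $f\in G$ with $\chi(f)=\zeta_m$. If $m\equiv2\pmod4$, we replace $f$ by $f^2$ and $m$ by $m/2$. Let $g=\epsilon(f)\rho(f)$ be the extension of $f_*$ to $\Lambda_X$. Its characteristic polynomial on $T_X$ is $P_m$. Hence $A:=A_{N_X}\cong A_{T_X}$ is a cyclic $\cO$-module.

Let $\Sigma$ be the set of orders of the eigenvalues of $g$ on $N_X$. The minimal polynomial of $g$ on $N_X$ is $\mu=\prod_{k\in\Sigma}P_k$. We have $gv=\pm v$, and $g$ fixes the sum of the $G$-translates of an ample class. Since $\rk N_X=24-d$, we get
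\begin{equation}\label{eq:budget}
\sum_{k\in\Sigma,\ k>2}\varphi(k)\le22-d.
\end{equation}
Let $p$ be a prime and let $m'$ be the part of $m$ prime to $p$. The cyclic $\F_p[x]$-module $A/pA$ is annihilated by $P_m$ and by $\mu$. The polynomials $P_k$ and $P_m$ are coprime modulo $p$ unless $k=m'p^j$ for some $j\ge0$. Therefore
\begin{equation}\label{eq:length}
\dim_{\F_p}A/pA\le\sum_{k\in\Sigma,\ k=m'p^j}\varphi(k).
\end{equation}
If $p\nmid m$, the sum is empty by \eqref{eq:budget}, because $d>22-d$. The table lists all $m\not\equiv2\pmod 4$ with $12\le d\le22$. For each of them it gives all pairs $(p;k)$ which can contribute to \eqref{eq:length}, and the bound on $l(A)$ which follows from \eqref{eq:budget} and \eqref{eq:length}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|l|c|c|}
\hline
d&m&(p;k)&l(A)\le&\rk N_X-3\\\hline
12&13&(13;1)&1&9\\
&21&(3;7),\ (7;3)&6&\\
&28&(2;7),\ (2;14),\ (7;4)&6&\\
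&36&(2;9),\ (2;18),\ (3;4),\ (3;12)&6&\\\hline
16&17&(17;1)&1&5\\
&32&(2;1),\ (2;2),\ (2;4),\ (2;8)&8&\\
&40&(2;5),\ (2;10),\ (5;8)&4&\\
&48&(2;3),\ (2;6),\ (2;12)&6&\\
&60&(5;12)&4&\\\hline
18&19&(19;1)&1&3\\
&27&(3;1),\ (3;3)&3&\\\hline
20&25&(5;1)&1&1\\
&33&(11;3)&2&\\
&44&(11;4)&2&\\\hline
22&23&(23;1)&1&-1\\\hline
\end{array}
\]
By Theorem \ref{thm:nik}(1), we are in case (1) unless $m\in\{23,32,33,44,48\}$.

Let $m=23$. Then $N_X$ is positive definite of rank $2$, so it is not unimodular. The only non-zero quotient of $\cO$ which is a cyclic $23$-group is $\cO/(1-\zeta_{23})$. This is case (3).

Let $m\in\{33,44\}$ and suppose that $l(A)=2$. There is a single prime of $\cO$ above $11$. It is ramified and has residue field $\F_{121}$, so $A\cong\F_{121}$. On this quadratic plane over $\F_{11}$, the isometry $g$ has order $3$ or $4$. The orthogonal group of the split plane is dihedral of order $20$, so $A$ is anisotropic. Its quadratic form then takes every non-zero value $12$ times, and its Gauss sum is $1-12=-11$. By Milgram's formula the signature of $N_X$ is $4$ modulo $8$. But $N_X$ has signature $(2,2)$. Hence $l(A)\le1$, and we are in case (1).

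Let $m\in\{32,48\}$. Then $A\cong\cO/\mathfrak p^j$, where $\mathfrak p$ is the unique prime above $2$. The rings $\cO/(2)$ and $\cO/(1-i)$ have dimensions $16$ and $8$ over $\F_2$. Since $l(A)\le8$, the module $A$ is annihilated by $1-i$, and in particular by $2$. The element $i$ acts on $T_X$ as an isometry of square $-1$, so $(x,ix)=0$ for all $x$. For $x\in T_X^\vee$ we obtain
\[x^2=(x,(1-i)x)\in\Z.\]
Thus all squares in $N_X^\vee$ are integers as well. The number $l(A)$ is even, being the dimension of the radical of the alternating form on $N_X/2N_X\cong\F_2^8$. If $l(A)=8$, then $N_X=L(2)$ with $L$ even and unimodular of signature $(2,6)$, which is impossible. If $l(A)=6$, then $N_X\cong N_0$ by Theorem \ref{thm:nik}(2). If $l(A)\le4$, we are in case (1).
\end{proof}

\begin{lem}\label{lem:unique}
In case (2) of Proposition \ref{prop:rigid}, the Hodge isometry class of $\Lambda_X$ depends only on $m$.
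\end{lem}
\begin{proof}
Write $T_X=T_a$, where $\cO$ acts on $H^{2,0}$ through $K\subset\C$. The ideal $a\cO$ is determined by $|A|=2^6$. The element $a$ is positive at the place $F\subset\R$ and negative at the other real places. So two possible values of $a$ differ by a totally positive unit $u$ of $F$.

The extension $K/F$ is ramified at no more than one finite prime. By reciprocity $u$ is a local norm everywhere, and by Hasse's norm theorem $u=z\bar z$ with $z\in K$. As $(z)(\bar z)=\cO$ and the class number is one, $(z)=(y/\bar y)$ for some $y\in K^*$. Then $e=z\bar y/y$ is a unit with $e\bar e=u$. Multiplication by $e$ is a Hodge isometry $T_{au}\to T_a$. It extends to the Mukai lattices because $O(N_0)\to O(A_{N_0})$ is surjective.
\end{proof}

\section{Derived Induced Groups}\label{sec:induced}

\begin{defn}
A group $G\subset\Bir(X)$ is \emph{derived induced} from $(S,\alpha)$ if there are an isomorphism $X\cong M_\tau(v)$, written $x\mapsto E_x$, and an injective homomorphism $G\to\Aut^\pm(S,\alpha)$, $f\mapsto\Phi_f$, such that for each $f\in G$ we have $\Phi_f(E_x)\cong E_{f(x)}$ for general $x\in X$.
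\end{defn}

\begin{thm}\label{thm:lift}
Let $X$ be a manifold of \kn, and let $(S,\alpha)$ be a twisted $K3$ surface with a Hodge isometry $\Lambda_X\cong\wH(S,\alpha)$. Then $\Bir(X)$ is derived induced from $(S,\alpha)$, with the following additional properties.
\begin{enumerate}
\item We have $\Phi_f^H=\rho(f)$ and $\epsilon(\Phi_f)=\epsilon(f)$.
\item The isomorphism $\Phi_f(E_x)\cong E_{f(x)}$ holds outside a closed subset of codimension at least two. It holds for all $x$ if $f\in\Aut(X)$.
\item The image of every finite subgroup of $\Bir(X)$ fixes a stability condition.
\end{enumerate}
\end{thm}

We identify $\Lambda_X$ with $\wH(S,\alpha)$. For $\ell\in\Mov(X)$ put
\[\Omega_\ell:=v-i\ell.\]
Central charges of this shape are used for involutions in \cite[\S2]{LYZ}. We choose the sign of $v$ so that these vectors lie in $\cP^+$. By Theorem \ref{thm:cones}, no root of $N_X$ is orthogonal to both $v$ and $\ell$, so $\Omega_\ell\in\cP_0^+$. As $\Mov(X)$ is convex, we can choose a continuous map
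\begin{equation}\label{eq:section}
\Mov(X)\to\Stab^\dagger(S,\alpha),\qquad\ell\mapsto\tau_\ell,\qquad\pi(\tau_\ell)=\Omega_\ell.
\end{equation}
Its value at one point can be prescribed arbitrarily in the fibre of $\pi$. Since $(\Omega_\ell,v)=v^2>0$, we take all semistable objects of class $v$ to have phase $0$. The class $a$ of a Jordan--H\"older factor of such an object satisfies
\begin{equation}\label{eq:factor}
(a,\ell)=0\qquad\text{and}\qquad(a,v)>0.
\end{equation}
For a strictly semistable object, $a$ is not proportional to the primitive vector $v$. Hence $\tau_\ell$ is generic for $\ell$ outside a countable union of hyperplanes. If $\tau_\ell$ is generic, we call $\ell$ generic and write $M_\ell=M_{\tau_\ell}(v)$ and $\theta_\ell=\theta_{\tau_\ell}$.

\begin{lem}\label{lem:three}
Let $\ell\in\Mov(X)$ and $v=a+b$, where $a,b\in N_X$ both satisfy \eqref{eq:factor}. Then $(a,b)\ge3$.
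\end{lem}
\begin{proof}
We have $(a,b)=(a,v)-a^2$. If $a^2<0$, this is at least $1+2$. If $a^2=0$, it is at least $3$, because $a\notin\Delta$ by Theorem \ref{thm:cones}. By symmetry we may now assume that $a^2,b^2\ge2$. The space $\ell^\perp\subset N_X\otimes\R$ has one positive direction, and $a,b$ lie in the same half of its positive cone as $v$. They are not proportional, as $v$ is primitive. Therefore $(a,b)>\sqrt{a^2b^2}\ge2$.
\end{proof}

For a general point of a wall, the next statement also follows from the classification of walls in \cite[Thm.\ 5.7]{BM14b} and its proof. Lemma \ref{lem:three} allows a direct argument at all points.

\begin{lem}\label{lem:codim}
Let $\ell_0\in\Mov(X)$, and let $\ell$ be generic and sufficiently close to $\ell_0$. The objects of $M_\ell$ which are not $\tau_{\ell_0}$-stable form a closed subset of codimension at least two.
\end{lem}
\begin{proof}
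Let $W$ be an irreducible component of this closed subset, of codimension $c$. By \eqref{eq:near} its points are strictly $\tau_{\ell_0}$-semistable. Iterated extensions of stable objects, together with their filtrations, are parametrised by countably many varieties. So there are a smooth variety $Y$ and a dominant morphism $u\colon Y\to W$, given by a family $\mathcal E$ which is an iterated extension of families $\mathcal E_1,\dots,\mathcal E_k$ of $\tau_{\ell_0}$-stable objects of phase $0$, with $k\ge2$. Let $a_1,\dots,a_k$ be their classes.

A family $\mathcal F$ over $Y$ defines Mukai's $2$-form
\[\sigma_{\mathcal F}(\xi,\eta)=\mathrm{tr}\bigl(\kappa(\xi)\circ\kappa(\eta)\bigr)\in H^2(S,\cO_S)\cong\C,\]
where $\kappa\colon T_yY\to\Ext^1(\mathcal F_y,\mathcal F_y)$ is the Kodaira--Spencer map, see \cite[Ch.\ 10]{HL10}. Up to a constant, this form is a component of the second Chern character of $\mathcal F$, computed from the Atiyah class. It is therefore additive in exact triangles, and $\sigma_{\mathcal E}=\sum\sigma_{\mathcal E_j}$. A stable object of class $a_j$ has $\dim\Ext^1=a_j^2+2$, so $\sigma_{\mathcal E_j}$ has rank at most $a_j^2+2$.

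On the other hand, $\sigma_{\mathcal E}$ is the pullback by $u$ of the symplectic form of $M_\ell$. At a general point its rank is that of the restriction to $W$, which is at least $\dim M_\ell-2c$. Using Lemma \ref{lem:three} for $\ell_0$, we get
\[v^2+2-2c\le\sum_{j=1}^k(a_j^2+2)=v^2-\sum_{j=1}^k\bigl((a_j,v-a_j)-2\bigr)\le v^2-k.\]
Hence $2c\ge k+2\ge4$.
\end{proof}

\begin{prop}\label{prop:common}
Let $\ell,\ell'\in\Mov(X)$ be generic. The objects which are stable for both $\tau_\ell$ and $\tau_{\ell'}$ form an open subset of $M_\ell$ and of $M_{\ell'}$, with complements of codimension at least two. The resulting birational map $M_\ell\dashrightarrow M_{\ell'}$ sends $\theta_\ell(x)$ to $\theta_{\ell'}(x)$. All ample classes are generic, and they all have the same stable objects of class $v$.
\end{prop}
\begin{proof}
The first assertion defines an equivalence relation on the dense set of generic classes. By \eqref{eq:near} and Lemma \ref{lem:codim}, every point of $\Mov(X)$ has a neighbourhood in which all generic classes are equivalent. As $\Mov(X)$ is connected, there is one equivalence class. The two quasi-universal families are equivalent on the common open subset, and restriction to this subset is an isomorphism on $H^2$. This gives the second assertion.

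A strictly $\tau_\ell$-semistable object of class $v$ has a Jordan--H\"older factor whose class satisfies \eqref{eq:factor}, $a^2\ge-2$ and $(a,v)\le v^2/2$. Then $a\in\Delta'$, so $\ell$ is not ample. By \eqref{eq:near}, the set of stable objects is now locally constant on $\Amp(X)$, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Fix $h\in\Amp(X)$. By Theorem \ref{thm:moduli}, the Hodge isometry
\[\theta_h\colon H^2(X,\Z)=v^\perp\to H^2(M_h,\Z)\]
extends to the Mukai lattices. It sends $h$ to an ample class, since $\mathrm{Im}(-\Omega_h/v^2)=h/v^2$. By Theorem \ref{thm:torelli} it is induced by an isomorphism $X\cong M_h$, which we fix.

Let $f\in\Bir(X)$. The isometry $\rho(f)$ fixes $v$ and sends $\ell$ to $\epsilon(f)f_*\ell$, and $f_*$ preserves $\Mov(X)$. Thus $\rho(f)\Omega_\ell=\Omega_{f_*\ell}$ if $\epsilon(f)=1$, and $\rho(f)\overline{\Omega_\ell}=\Omega_{f_*\ell}$ if $\epsilon(f)=-1$. By Lemma \ref{lem:dertorelli} there is $\Phi\in\Aut^\pm(S,\alpha)$ with $\Phi^H=\rho(f)$ and $\epsilon(\Phi)=\epsilon(f)$. In both cases, $\ell\mapsto\Phi\tau_\ell$ and $\ell\mapsto\tau_{f_*\ell}$ are continuous lifts of the same map to $\cP_0^+$. By Lemma \ref{lem:deck}, there is a unique cohomologically trivial autoequivalence whose composition with $\Phi$ makes the two lifts agree at one point, and hence everywhere. So there is a unique $\Phi_f\in\Aut^\pm(S,\alpha)$ with
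\begin{equation}\label{eq:char}
\Phi_f^H=\rho(f),\qquad\epsilon(\Phi_f)=\epsilon(f),\qquad\Phi_f\tau_\ell=\tau_{f_*\ell}\ \text{ for one, equivalently all, }\ell.
\end{equation}
Uniqueness gives $\Phi_{f\circ f'}=\Phi_f\circ\Phi_{f'}$. The homomorphism is injective, because $\rho(f)$ and $\epsilon(f)$ determine $f_*$.

Consider the composition
\[X=M_h\xrightarrow{\ \Phi_f\ }M_{f_*h}\dashrightarrow M_h=X,\]
where the second map is that of Proposition \ref{prop:common}. By \eqref{eq:theta} and \eqref{eq:rho}, it acts on $H^2(X,\Z)$ as $\epsilon(f)\rho(f)=f_*$. It is therefore equal to $f$. The second map is the identity on objects outside a subset of codimension at least two, and on all objects if $f_*h$ is ample. This proves (2). Finally, a finite subgroup of $\Bir(X)$ fixes a point $\ell$ of the convex cone $\Mov(X)$, and its image then fixes $\tau_\ell$.
\end{proof}

\begin{cor}\label{cor:criterion}
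A group $G\subset\Bir(X)$ is derived induced from an untwisted $K3$ surface if and only if $N_X$ contains $U$. This holds whenever $\rk T_X\le10$. It is derived induced from a twisted $K3$ surface if and only if $N_X$ contains a non-zero isotropic vector. This holds whenever $\rk T_X\le19$.
\end{cor}
\begin{proof}
The conditions are necessary by Theorem \ref{thm:moduli}. They are sufficient by Lemma \ref{lem:twisted} and Theorem \ref{thm:lift}. If $\rk T_X\le10$, then $l(A_{N_X})\le10$ and $\rk N_X\ge14$, so Theorem \ref{thm:nik}(1) applies. If $\rk T_X\le19$, then $N_X$ is indefinite of rank at least five, and it is isotropic by Meyer's theorem.
\end{proof}

The condition of \cite{MW} ensures that the functors are automorphisms of the surface. The construction of $S$ in the following proof is taken from there.

\begin{prop}\label{prop:MW}
Let $G\subset\Bir(X)$ be finite. Suppose that $\epsilon|_G=1$ and that the invariant lattice $N_X^G$ contains $U$. Then we can choose $S$, with $\alpha=1$, and the map \eqref{eq:section} so that $G\subset\Aut(S)$ and $\Phi_f$ is the push-forward by $f$ for all $f\in G$.
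\end{prop}
\begin{proof}
Let $\ell\in\Mov(X)$ be $G$-invariant. The space $N_X^G\otimes\R$ contains $v$ and $\ell$. Hence it has two positive directions, and no root of $N_X$ is orthogonal to it. Write $\Lambda_X=U\oplus L$ with $U\subset N_X^G$. There is a class $\omega\in L\cap N_X^G$ with $\omega^2>2$ which is orthogonal to no root of $L\cap N_X$. By the surjectivity of the period map and the Torelli theorem, $L=H^2(S,\Z)$ for a $K3$ surface $S$ on which $\omega$ is ample and $G$ acts by automorphisms. We obtain an equivariant Hodge isometry $\Lambda_X\cong\wH(S,1)$.

The stability condition $\tau_{0,\omega}$ is $G$-invariant. The set $\cP_0^+\cap(N_X^G\otimes\C)$ is connected, as it is obtained from the connected manifold $\cP^+\cap(N_X^G\otimes\C)$ by removing a locally finite union of proper complex hyperplanes. Join $e^{i\omega}$ to $\Omega_\ell$ by a path in this set, and lift the path starting from $\tau_{0,\omega}$. By uniqueness of lifts the end point is $G$-invariant, and we take it as $\tau_\ell$. The push-forward by $f\in G$ then satisfies \eqref{eq:char}.
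\end{proof}

We now combine this with Section \ref{sec:periods}. In the two theorems below, the small deformations can be chosen so that biregular elements of $G$ stay biregular.

\begin{thm}\label{thm:any}
Let $G\subset\Bir(X)$ be any subgroup, and let $m$ be the index of $(X,G)$. If $\varphi(m)\le10$, then $(X,G)$ has arbitrarily small deformations which are derived induced from an untwisted $K3$ surface. If $\varphi(m)\le18$, the same holds with a twisted $K3$ surface.
\end{thm}
\begin{proof}
Apply Corollary \ref{cor:criterion} to the deformations of Lemma \ref{lem:deform}.
\end{proof}

\begin{thm}\label{thm:finite}
Let $G\subset\Bir(X)$ be finite, and let $m$ be the index of $(X,G)$. Exactly one of the following holds.
\begin{enumerate}
\item The pair $(X,G)$ has arbitrarily small deformations which are derived induced from an untwisted $K3$ surface.
\item We have $m\in\{32,48\}$ and $N_X\cong N_0$.
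\item The order of $G$ is divisible by $23$.
\end{enumerate}
In case (2), no deformation of $(X,G)$ is a moduli space of stable objects on an untwisted $K3$ surface, but $G$ is derived induced from a twisted $K3$ surface $(S_m,\alpha_m)$ which depends only on $m$, with $\alpha_m$ of order two. In case (3), no deformation of $(X,G)$ is a moduli space of stable objects on a twisted $K3$ surface.
\end{thm}
\begin{proof}
An element of order $23$ has an invariant lattice of rank $23-22=1$ in $H^2(X,\Z)$. It fixes a class in $\Mov(X)$, so it cannot fix the symplectic form. Hence (3) is equivalent to $m\in\{23,46\}$.

If $\varphi(m)\le10$, we are in case (1) by Theorem \ref{thm:any}. Otherwise $\varphi(m)\ge12$, and by Lemma \ref{lem:rigid} the lattice $N_X$ does not change under deformation. By Corollary \ref{cor:criterion}, the three cases are then those of Proposition \ref{prop:rigid}, and the two negative statements follow. Finally, $N_0$ contains a primitive isotropic vector $w$ with $(w,N_0)=2\Z$. Lemmas \ref{lem:unique} and \ref{lem:twisted} give the surface $(S_m,\alpha_m)$, and Theorem \ref{thm:lift} applies to it.
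\end{proof}

\begin{cor}
Suppose that $-23$ is not a square modulo $4(n-1)$. Then every finite group of birational transformations of a manifold of \kn{} is, after a small deformation, derived induced from a twisted $K3$ surface.
\end{cor}
\begin{proof}
In case (3), complete $v$ to a basis $v,u$ of $N_X$. Then $23=(2n-2)u^2-(u,v)^2$, and $u^2$ is even.
\end{proof}

\section{The Exceptional Cases}\label{sec:exceptions}

\subsection{Finite groups}
Case (3) of Theorem \ref{thm:finite} occurs: by \cite[Thm.\ 1.1]{BCMS} there is a manifold of $K3^{[2]}$-type with an automorphism of order $23$. For case (2) we use cubic fourfolds with an Eckardt point. Laza \cite{Laz} observed that the very general such cubic has no associated $K3$ surface. For the orders of non-symplectic automorphisms of cubic fourfolds compare \cite{LZ}.

\begin{ex}\label{ex:cubics}
Consider the smooth cubic fourfolds
\begin{align*}
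Y_{32}&\colon\ x_0^3+x_0x_1^2+x_1x_2^2+x_2x_3^2+x_3x_4^2+x_4x_5^2=0,\\
Y_{48}&\colon\ x_0^3+x_1^3+x_1x_2^2+x_2x_3^2+x_3x_4^2+x_4x_5^2=0.
\end{align*}
The equation of $Y_m$ is invariant under the automorphism $f$ which multiplies the coordinates by powers of $\zeta_m$, with exponents $(0,16,-8,4,-2,1)$ for $m=32$ and $(16,0,24,12,-6,3)$ for $m=48$. By the residue description of $H^{3,1}(Y_m)$, the pullback by $f$ acts on this line by the determinant, which is $\zeta_{32}^{11}$, respectively $\zeta_{48}$. Let $X$ be the Fano variety of lines of $Y_m$. It is of $K3^{[2]}$-type, and $T_X$ is the transcendental lattice of $Y_m$ with the sign reversed \cite{BD85}. So $(X,\langle f\rangle)$ has index $m$, and $\rk T_X=16$.

The involution $f^{m/2}$ changes the sign of $x_5$ only. By \cite{LPZ18}, the anti-invariant lattice of such an involution in $H^4(Y_m,\Z)$ is $U^2\oplus D_4^3$. It has rank $16$ and contains the transcendental lattice primitively, so the two coincide. Hence $A_{N_X}\cong(\Z/2\Z)^6$, with integral squares, and $N_X\cong N_0$. By Lemma \ref{lem:unique}, every pair in case (2), in any dimension, has the Mukai lattice of one of these two fourfolds, up to Hodge isometry.
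\end{ex}

\subsection{Infinite groups}
If $\varphi(m)=22$, then $N_X$ is definite, so no deformation of $(X,G)$ is derived induced. The next proposition shows that Theorem \ref{thm:any} also fails for every other index beyond its bounds.

\begin{prop}\label{prop:sharp}
Let $12\le\varphi(m)\le20$. For some $n$ there is a pair $(X,G)$ of index $m$, with $X$ of \kn{} and $G\subset\Bir(X)$ cyclic, no deformation of which is derived induced from an untwisted $K3$ surface. If $\varphi(m)=20$, the pair can be chosen so that the same holds for twisted $K3$ surfaces.
\end{prop}
\begin{proof}
Put $d=\varphi(m)$. By Lemma \ref{lem:rigid} and Corollary \ref{cor:criterion}, it suffices to find a pair such that $N_X$ does not contain $U$, and is anisotropic if $d=20$. For odd $m$, an example of index $2m$ gives one of index $m$. In view of Example \ref{ex:cubics}, we may thus assume that $m$ is even and $m\ne32$.

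We use the notation of Subsection \ref{ssec:lattices}. The relative different $\mathfrak d$ of $K/F$ is trivial unless $m/2$ is a power of an odd prime $r$, in which case $\cO/\mathfrak d=\F_r$. Put $\xi=\zeta_m$ in the first case and $\xi=-\zeta_m$ in the second. Then $\xi$ acts trivially on $\cO/\mathfrak d$.

\emph{The lattices.} Choose a prime $p\equiv-1\pmod{2m}$. It splits in $F$ into $d/2$ primes, which are inert in $K$. Let $b\in F$ generate the product of $k:=11-d/2$ of them, and let $c$ generate the different of $F$. By Dirichlet's theorem for ray classes, there is a generator $b'\equiv1\pmod{2m}$ of a prime of degree one of $F$, above a prime number $q\ne p$, such that $a=bb'/c$ is positive at the place $F\subset\R$ and negative at the other real places. Taking norms gives $q\equiv\pm1\pmod{2m}$.

The lattice $T=T_a$ is even, since $x^2=2\Tr_{F/\Q}(ax\bar x)$. It has signature $(2,d-2)$, and
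\[A_T\cong\cO/\mathfrak d\oplus\cO/(b)\oplus\cO/(b'),\qquad\cO/(b)\cong\F_p^{\,22-d},\qquad\cO/(b')\cong\F_q^{\,2}.\]
As $l(A_T)=22-d<24-d$, it embeds primitively in the even unimodular lattice $\Lambda$ of signature $(4,20)$ \cite[Cor.\ 1.12.3]{Nik79}. Let $N=T^\perp$, of signature $(2,22-d)$. The eigenline on which $K$ acts through $K\subset\C$ defines a Hodge structure on $\Lambda$ with algebraic part $N$.

\emph{The obstruction.} We have $N\otimes\Z_p=L_0\oplus L_1(p)$, where $L_0$ and $L_1$ are unimodular of ranks $2$ and $22-d$. The Witt group of $\Q_p$ is $W(\F_p)\oplus W(\F_p)$. Let $\nu\in W(\F_p)$ be the class of the anisotropic plane, which has order two. The lattice $T\otimes\Z_p$ is a sum of $d/2$ norm forms of the unramified quadratic extension of $\Z_p$. Of these, $d/2-k=d-11$ are scaled by a unit and $k$ by $p$ times a unit. As $\Lambda\otimes\Q_p$ is split and $d-11$ is odd, we find
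\[[L_0/pL_0]=\nu,\qquad[L_1/pL_1]=k\nu.\]
So the quotient of $N/pN$ by its radical is anisotropic, and $N$ does not contain $U$. If $d=20$, then $k=1$ and $N\otimes\Q_p$ is anisotropic.

\emph{The manifold.} The lattice $N$ is unimodular at $2$, and at every odd prime its unimodular Jordan component has rank at least two. So it represents $2$ everywhere locally. Being indefinite of rank at least four, it contains a vector $h$ with $h^2=2$ \cite[Ch.\ 9, Thm.\ 1.5]{Cas78}. The form on $h^\perp\cap N$ is indefinite and is non-zero modulo $p$ and modulo $q$. Hence we can choose a primitive $v\in h^\perp\cap N$ such that $v^2=2n-2$ is positive and prime to $pq$. Primitive vectors of given square in $\Lambda$ form one orbit under $O(\Lambda)$. By the surjectivity of the period map, there is a manifold $X$ of \kn{} with $\Lambda_X=\Lambda$ and $H^2(X,\Z)=v^\perp$ as Hodge structures. It is projective, because $h^2>0$.

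\emph{The birational map.} Let $s\in\{p,q\}$. The $s$-part of $A_T$ is a sum of quadratic \'etale $\F_s$-algebras. In each of them the elements of norm one form a cyclic group. Its order is $s\mp1$ for $s\equiv\pm1\pmod{2m}$, so it is divisible by $2m$. Therefore $\xi$ acts on the $s$-part of $A_T\cong A_N$ as the square of an isometry. Choose a Jordan decomposition of $N\otimes\Z_s$ whose unimodular component contains $v$. Since reflections lift, this isometry lifts to some $\gamma_s\in O(N\otimes\Z_s)$ which is the identity on the unimodular component. Then $\gamma_s^2$ fixes $v$, has trivial determinant and spinor norm, and induces $\xi$ on the $s$-part of $A_N$. At all other primes the identity has these properties.

The space $V=\NS(X)_\Q$ is indefinite of dimension $23-d\ge3$. By strong approximation \cite[104:4]{OM63}, there is $\gamma\in SO(V)$ of trivial spinor norm whose extension by $v\mapsto v$ preserves $N$ and induces $\xi$ on $A_N$. It lies in the identity component of $SO(V_\R)$, so it preserves the positive cone. We glue it with $\xi\in O(T)$ to a Hodge isometry of $\Lambda$. A second Hodge isometry is $x\mapsto-x+(x,h)h$. It preserves $v^\perp$, fixes $h$ and acts on $T$ as $-1$.

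Reflections in algebraic classes act trivially on $T$. So by Theorem \ref{thm:torelli}, the image of $\Bir(X)$ in $O(T)$ contains $\xi$ and $-1$, and hence $\zeta_m$. We take for $G$ the group generated by a preimage of $\zeta_m$.
\end{proof}

By Theorem \ref{thm:finite}, these groups are infinite unless $m\in\{32,48\}$. In particular, finiteness cannot be dropped from that theorem.

\end{document}
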